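\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hyp}{\mathbb H}
\newcommand{\To}{\longrightarrow}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Rose}{\mathcal R}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title{Hyperbolic cone-manifold structures with prescribed holonomy: corners in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews proved that a representation of the fundamental group of a punctured torus into $PSL_2\R$, unless virtually abelian, is the holonomy of a hyperbolic structure whose boundary is geodesic apart from at most one corner. We extend this theorem to every genus, with the optimal number of corners.

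On a surface of genus $g\geq 2$ with connected boundary, every representation which is nontrivial on the boundary is the holonomy of a hyperbolic structure with no interior cone points and at most $2g-1$ corners. An open set of representations requires that many. We also give bounds for several boundary components and for each Euler number. The construction thickens the leaves of a quadratic differential, and uses the Teichm\"uller flow to gather the wrongly oriented complementary triangles at the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and results}

The holonomy of a compact hyperbolic surface with geodesic boundary is discrete and faithful. Many more representations appear if the boundary may bend at finitely many \emph{corner points}, with arbitrary positive angles. We ask how many corners are needed.

For the punctured torus, meaning the compact surface of genus one with one boundary component, Mathews \cite[thm.~1.1]{M1} proved that a representation into $PSL_2\R$ is the holonomy of a hyperbolic structure with no interior cone points and at most one corner exactly when it is not virtually abelian. Such a representation is automatically nontrivial on the boundary, which is the commutator of a basis. Our main result is the extension to all genera.

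\begin{thm}\label{main}
Let $S$ be a compact orientable surface of genus $g\geq1$ with one boundary component, and let $\rho:\pi_1(S)\To PSL_2\R$ be a homomorphism with $\rho(\partial S)\neq1$. Then these two conditions are equivalent:
\begin{enumerate}
\item $\rho$ is the holonomy of a hyperbolic structure on $S$ with piecewise geodesic boundary, no interior cone points, and at most $2g-1$ corner points;
\item $g\geq2$, or $\rho$ is not virtually abelian.
\end{enumerate}
For every $g$, the number $2g-1$ is the least for which this holds.
\end{thm}

The equivalence for $g=1$ is Mathews' theorem, which we quote. For $g\geq2$ the virtually abelian exception disappears, and no assumption of genericity or discreteness is made. As in \cite{M1}, the developing map may induce either orientation of $S$.

Write $\nu(\rho)$ for the least number of corners in a structure with holonomy $\rho$ and no interior cone points. When all boundary holonomies are hyperbolic, write $e(\rho)$ for the relative Euler number. Theorem \ref{main} rests on an upper and a lower bound, both of which allow several boundary components.

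\begin{thm}\label{upper}
Let $S$ be a compact orientable surface of positive genus, with nonempty boundary and $\chi(S)\leq-3$. Let $\rho:\pi_1(S)\To PSL_2\R$ be non-elementary and nontrivial on each boundary component. If exactly $u$ boundary components have non-hyperbolic holonomy, then
\[
 \nu(\rho)\leq|\chi(S)|+\lfloor u/2\rfloor .
\]
If $u=0$, then also $\nu(\rho)\leq|\chi(S)|-|e(\rho)|+1$.
\end{thm}

\begin{thm}\label{lower}
Let $S$ be a compact orientable surface with nonempty boundary and $\chi(S)<0$, and let $e$ be an integer with $|e|\leq|\chi(S)|$. There is a nonempty open set of discrete faithful representations, with hyperbolic boundary holonomies and Euler number $e$, on which
\[
 \nu(\rho)\geq|\chi(S)|-|e| .
\]
These representations need that many corners even if interior cone points, with angles multiples of $2\pi$, are allowed.
\end{thm}

In particular, the statement with a single corner fails on an open set in every genus $g\geq2$. For the surfaces of theorem \ref{upper} and non-elementary representations with hyperbolic boundary, the largest value of $\nu$ is exactly $|\chi(S)|$. The largest value for a given Euler number is determined to within one. We do not claim that the term $\lfloor u/2\rfloor$ is sharp when $u\geq2$. We also do not treat representations which kill a boundary component, and we give no upper bound for planar surfaces or the twice-punctured torus.

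The closest earlier results are the following. We know of no previous general bound for $\nu$ in genus at least two.
\begin{itemize}
\item \textbf{Geodesic boundary.} Goldman \cite{GoldmanThesis,Goldman88} showed that a representation with hyperbolic boundary holonomies has $\nu(\rho)=0$ exactly when $|e(\rho)|=|\chi(S)|$.

\item \textbf{One corner.} Mathews \cite{M1} builds a punctured torus from a pentagon, after improving a basis by Markoff moves. In \cite{M2}, and in work of Faraco \cite{Far18}, such tori are glued to other pieces to produce closed surfaces with one cone point.

\item \textbf{Closed surfaces; interior cone points.} Tan \cite{Tan} found representations of nonzero Euler number which are not holonomies of branched hyperbolic structures. Recently Deroin and Tholozan \cite{DT} realised every representation of Euler number $\pm(2g-3)$, Lin \cite{Lin} realised almost every representation of nonzero Euler number, and Faraco \cite{Far26} settled the case of discrete image. In that problem the Euler number determines the total branching. By contrast, it does not determine the number of corners. We do not use these results.

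\item \textbf{Folded and projective structures.} Gu\'eritaud, Kassel and Wolff \cite{GKW} realise non-elementary, non-Fuchsian representations of closed surface groups by hyperbolic structures folded along a lamination. Gallo, Kapovich and Marden \cite{GKM} treat complex projective structures, whose developing maps may leave $\hyp^2$.
\end{itemize}

Our starting point resembles a folded structure. We find a foliation of $S$ whose leaves $\rho$ sends to quasi-geodesics, in the manner of Thurston's realised laminations \cite{Thurston}. If $\partial S$ is connected, the foliation has $4g-3$ three-pronged singularities, and each determines an ideal triangle in $\hyp^2$. For one of the two orientations, at most $2g-2$ of these triangles are negatively oriented. We replace the leaves by thin hyperbolic bands and fill in the positive triangles. The negative triangles remain as holes. The main step is to arrange that these holes can be merged with the boundary, at a cost of one corner each. The boundary begins with one corner, so the total is at most $2g-1$.

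\subsection{Structure of this paper}

Section \ref{sec:prelim} collects facts about hyperbolic structures and flat surfaces. Section \ref{sec:roses} gives a criterion for building a hyperbolic structure from a graph with one vertex; it takes the place of the pentagon criterion of \cite{M1}. In section \ref{sec:reps} we find foliations adapted to a non-elementary representation. In section \ref{sec:construction} we construct the structures, proving theorem \ref{upper} and the equivalence in theorem \ref{main}. Section \ref{sec:necessity} proves theorem \ref{lower}, and with it the optimality of $2g-1$.

\section{Preliminaries}\label{sec:prelim}

From now on $S$ is compact, connected and oriented, of genus $g$, with $n\geq1$ boundary components and Euler characteristic $\chi<0$.

\subsection{Hyperbolic structures with corners}

A \emph{structure} on $S$ is a metric obtained by gluing finitely many compact hyperbolic triangles, with total angle $2\pi$ at every interior point. A \emph{corner} is a boundary point where the angle is not $\pi$. The number $\nu(\rho)$ is unchanged by homeomorphisms of $S$, and by conjugating $\rho$ by any isometry of $\hyp^2$, including a reflection. A representation is \emph{elementary} if its image fixes a point of $\overline{\hyp^2}$ or preserves a line.

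\begin{lem}\label{open}
Suppose $\partial S$ is connected and $\rho_0$ is the holonomy of a structure with $k\geq1$ corners. Then $\nu(\rho)\leq k$ for all $\rho$ near $\rho_0$.
\end{lem}

\begin{proof}
Lift a geodesic triangulation to $\tilde S$. In each orbit of corners or interior vertices, keep the developed position of one vertex, and place the others $\rho$-equivariantly. Place each remaining boundary vertex on the segment between the neighbouring corners, dividing it in the same ratio as before. The triangles remain nondegenerate and coherently oriented. The angle sums lie in $2\pi\Z$ at interior vertices, and in $\pi+2\pi\Z$ at boundary vertices which were not corners. By continuity these sums are unchanged.
\end{proof}

Suppose all boundary holonomies are hyperbolic. Take a piecewise smooth equivariant map $\tilde S\To\hyp^2$ which sends each boundary line into the axis of its holonomy. Its signed area over $S$ is $2\pi e(\rho)$. The number $e(\rho)$ is an integer independent of the map, and is the \emph{relative Euler number}, up to a sign convention; see \cite{Goldman88,BIW}.

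\subsection{Flat surfaces}\label{sec:flat}

Whenever flat surfaces are used, we assume $g\geq1$ and $\chi\leq-3$. Put $m=4g-4+n$. Then
\begin{equation}\label{numerics}
 m+n=2|\chi|,\qquad n\leq|\chi|\leq m,\qquad m\geq2g+1 .
\end{equation}

A \emph{flat surface} $X$ is a closed Riemann surface of genus $g$ with a meromorphic quadratic differential having exactly $n$ poles and $m$ zeros, all simple and all numbered. We denote the sets of poles and zeros by $P$ and $Z$. The induced Euclidean metric has horizontal and vertical directions. One vertical ray, or \emph{prong}, issues from each pole, and three from each zero. A \emph{saddle connection} is a straight segment between singularities with none in its interior. If there is no vertical saddle connection, then every infinite vertical ray is dense \cite{Strebel}. This is the case for almost every $X$.

Each saddle connection $\sigma$ has a vector $\hol(\sigma)\in\R^2$, defined up to sign. The horizontal and vertical components of finitely many such vectors give local coordinates $(\mathbf x,\mathbf y)$ on the space of flat surfaces. Let $\Q$ be the moduli space of flat surfaces of area one. The \emph{Teichm\"uller flow} $\Theta_t$ on $\Q$ multiplies horizontal lengths by $e^t$ and vertical lengths by $e^{-t}$.

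The theorem of Masur and Veech \cite{Masur,Veech86,Veech90} states that this flow is ergodic on each connected component of a stratum of area-one quadratic differentials with at most simple poles, for a finite invariant measure in the Lebesgue class. The numbering of the zeros is essential for us, so we include the passage to the numbered space. It is Hopf's argument, with the norm of Avila, Gou\"ezel and Yoccoz \cite{AGY}.

\begin{prop}\label{ergodic}
The space $\Q$ is connected, and $\Theta_t$ is ergodic on it. Hence almost every orbit visits every nonempty open set at arbitrarily large positive times.
\end{prop}

\begin{proof}
Fix a Riemann surface $C$ and the set $P$. The divisor $2K_C+P$ has degree $m\geq2g+1$, so it is very ample. The monodromy of the transverse hyperplane sections of an irreducible nondegenerate complex projective curve is the full symmetric group \cite[ch.~III, \S1]{ACGH}. Discarding the hyperplanes which meet $P$ does not change this. So the open surjection from $\Q$ to the connected moduli space of pairs $(C,P)$ has connected fibres, and $\Q$ is connected.

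Forgetting the numbering is a finite quotient onto a connected stratum, where the flow is ergodic. Hence $\Q$ has only finitely many ergodic components.

On the space of flat surfaces of arbitrary area, give a tangent vector $v$ the norm
\[
 \|v\|=\sup_\sigma\frac{|\partial_v\hol(\sigma)|}{|\hol(\sigma)|},
\]
where $\sigma$ runs over saddle connections. This is locally comparable to the Euclidean norm in $(\mathbf x,\mathbf y)$. Indeed, given a triangulation by saddle connections, its edges provide the lower bound, and deforming its triangles affinely provides the upper bound. From the formula, $\Theta_t$ does not increase the norm of vectors in the $\mathbf y$ directions when $t\geq0$, or in the $\mathbf x$ directions when $t\leq0$.

Let $\varphi$ be a smooth compactly supported function on $\Q$, extended to be invariant under scaling. Then $|d\varphi(v)|$ is at most a constant times $\|v\|$. So in a small coordinate box, the upper limit of the forward time averages of $\varphi$ is uniformly Lipschitz in $\mathbf y$, and that of the backward averages is uniformly Lipschitz in $\mathbf x$. By Birkhoff's theorem the two agree almost everywhere. By Fubini's theorem they agree almost everywhere with a locally Lipschitz function. This function takes finitely many values, so it is constant. As $\varphi$ was arbitrary, the flow is ergodic.
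\end{proof}

\subsection{Transversals and rectangles}\label{sec:rectangles}

A \emph{transversal} at a zero $z_0$ is an embedded horizontal segment $I$ from $z_0$ to a regular point $r$, containing no other singularity, with the following property. Every vertical ray issuing from a point of $Z\cup P\cup\{r\}$ reaches the interior of $I$ before meeting that set again. The initial parts of these rays, up to their first meeting with the interior of $I$, are the \emph{cuts} of $I$.

Suppose $X$ has no vertical saddle connection. Then $I$ and its cuts divide $X$ into rectangles; this is the usual first-return decomposition (compare \cite{Veech82}). The horizontal sides of the rectangles lie in $I$, and each vertical side contains exactly one point of $Z\cup P\cup\{r\}$.

Take the vertical midlines of the rectangles, together with the subsegment of $I$ spanned by their endpoints, and contract that subsegment. The result is a graph $\Rose(I)$ with one vertex. It has one complementary region around each point of $Z\cup P\cup\{r\}$. The region meets the vertex once for each cut issuing from the point, and, for $z_0$ and $r$, once more in the direction of $I$. Thus the region of a pole has one side, the region of $z_0$ has four sides, and every other region has three.

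\section{The Geometry of Roses}\label{sec:roses}

A \emph{rose} is a graph $\Rose$ in the interior of $S$, with a single vertex $q$, each of whose complementary regions is a disc or a collar of a boundary component. Its oriented edges are its \emph{petals}. They represent elements of $\pi_1(S,q)$, and are cyclically ordered by their initial directions. The gaps at $q$ between consecutive petals are the \emph{sectors}. Each sector belongs to a region.

Fix $\rho$ and a point $p\in\hyp^2$. Send each lifted vertex $\delta\tilde q$ to $\rho(\delta)p$, and each lifted edge to a geodesic segment. The edges around a lifted region, traversed with the region on the left, are sent to a path which we call the \emph{polygon} of the region. It is closed for a disc and periodic for a collar.

\begin{defn}
The rose is \emph{combed} at $p$ if there is a line $\ell$ through $p$ which misses $\rho(\gamma)p$ for every petal $\gamma$, such that the petals sent to the two sides of $\ell$ form two nonempty intervals in the cyclic order. The two sectors between these intervals are the \emph{end sectors}.

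A disc region of a combed rose is \emph{fillable} if its polygon is simple and anticlockwise, with interior angle less than $\pi$ at every sector which is not an end sector. A collar is \emph{fillable} if it has a single sector, and its polygon has successive vertices $\ldots,v,\rho(c)v,\ldots$, where $c$ generates the stabiliser of the lifted collar, $\rho(c)$ is hyperbolic, and $v$ lies strictly to the right of the oriented axis of $\rho(c)$.
\end{defn}

\begin{lem}\label{rose}
Suppose a rose is combed at $p$ and all its disc regions are fillable. Then $\nu(\rho)$ is at most the total number of sectors in the collars which are not fillable.
\end{lem}

\begin{proof}
Picture $\ell$ as horizontal, and let $J\subset\ell$ be a short segment about $p$. Divide the upper side of $J$ into subsegments $J_\gamma$, one for each petal sent above $\ell$. Divide the lower side likewise, using different division points. Make the assignment so that the anticlockwise order of the $J_\gamma$ around $J$ is the cyclic order of the petals.

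Neither $\rho(\gamma)p$ nor $\rho(\gamma^{-1})p$ lies on $\ell$. So if $J$ is short, each of the segments $J_\gamma$ and $\rho(\gamma)J_{\gamma^{-1}}$ lies strictly on one side of the line containing the other. They are therefore opposite sides of a convex quadrilateral $Q_\gamma$. It leaves $J$ on the side assigned to $\gamma$, and $\rho(\gamma)^{-1}Q_\gamma=Q_{\gamma^{-1}}$.

Take one quadrilateral for each edge of the rose, and attach its two ends to $J$ along $J_\gamma$ and $J_{\gamma^{-1}}$. We obtain an oriented hyperbolic surface $B$, homeomorphic to a regular neighbourhood of the rose, in which each petal $\gamma$ has holonomy $\rho(\gamma)$. The boundary of $B$ is geodesic except at the division points and the ends of $J$. These points correspond to the sectors. At an end of $J$, the angle of $B$ is a sum of two angles of convex quadrilaterals, so it is less than $2\pi$. At a division point there is also a half-disc on the other side of $J$, so the angle is less than $3\pi$.

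As $J$ shrinks, the developed boundary curves of $B$ converge, vertex by vertex, to the polygons of the regions. The surface $B$ lies on their right. Thus for short $J$, the curve belonging to a disc region bounds a simple polygonal disc on its left, and we glue this disc to $B$. The curve belonging to a fillable collar develops to a segment from some $v'$ to $\rho(c)v'$, with the axis on its left. Drop perpendiculars from its ends to the axis, and identify them by $\rho(c)$. This gives an annulus, with angle less than $\pi$ at $v'$ and a closed geodesic as its other boundary. We glue this to $B$ as well.

At each vertex closed up in this way, the developed pieces fit together, so the total angle is a positive multiple of $2\pi$. It is less than $2\pi+2\pi$ at an end sector, and less than $3\pi+\pi$ at any other sector. Hence it equals $2\pi$. The result is a structure on $S$ with holonomy $\rho$, whose corners all come from sectors of the remaining collars.
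\end{proof}

\section{Representations and foliations}\label{sec:reps}

In this section $S$ and $\rho$ satisfy the hypotheses of theorem \ref{upper}. Our goal is an open set of flat surfaces whose vertical leaves are sent by $\rho$ to quasi-geodesics.

\subsection{Finding a handle}

The first lemma is a version, for surfaces with boundary, of the first step in \cite{GKM}. We use a fact from \cite{M1}: a non-abelian representation of the punctured torus group into $PSL_2\R$ sends some nonseparating simple closed curve to a hyperbolic element. In the numbering of the arXiv version, this follows from lemma 2.2 if the commutator has trace less than $2$, from lemma 4.11 if the trace is $2$, and from lemmas 4.7 and 4.9 and proposition 5.7 otherwise.

\begin{lem}\label{handle}
There is a punctured torus $H$ in the interior of $S$ on which $\rho$ is non-elementary, containing a nonseparating simple closed curve with hyperbolic holonomy.
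\end{lem}

\begin{proof}
Any nonseparating simple loop $a$ extends to a basis $a,b_1,\ldots,b_d$ of $\pi_1(S)$, consisting of simple loops which meet only at the basepoint, where each $b_i$ crosses $a$. Indeed, $2g$ pairwise crossing loops thicken to a surface of genus $g$ with one boundary component, and each parallel copy of $b_1$ adds a boundary component. Orient the $b_i$ to cross $a$ in the same direction.

In particular nonseparating simple loops generate $\pi_1(S)$, so we may choose $a$ with $\rho(a)\neq1$. A non-elementary group has trivial centre, so some $\rho(b_i)$ does not commute with $\rho(a)$. The quoted fact gives a nonseparating curve with hyperbolic holonomy. Start again with this curve as $a$, and conjugate so that $\rho(a)z=\lambda z$ with $\lambda>1$.

If some $\langle\rho(a),\rho(b_i)\rangle$ is non-elementary, we are done. Otherwise each $\rho(b_i)$ fixes $0$, fixes $\infty$, or interchanges them. One of the loops, say $b$, does not preserve $\{0,\infty\}$. By symmetry suppose $\rho(b)z=\alpha z+\beta$ with $\beta\neq0$. Another, say $b'$, does not fix $\infty$. If $b'$ does not cross $b$, slide its initial end once along $a$ so that it does. This replaces $b'$ by $a^{\pm1}b'$, which acts in the same way on $0$ and $\infty$ as regards fixing or interchanging them.

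Twisting about $a$ shows that $a^kb$ and $a^kb'$ are a basis of a punctured torus for every $k$. For large $k$, the element $\rho(a^kb)$ is hyperbolic, with fixed points $\infty$ and $w_k$, where $w_k\to-\beta/\alpha\neq0$. If $\rho(b')$ interchanges $0$ and $\infty$, then $\rho(a^kb')$ is a half-turn sending $\infty$ to $0\neq w_k$. If $\rho(b')$ fixes $0$, then $\rho(a^kb')$ is not a half-turn and does not fix $\infty$. Nor does it fix $w_k$ for large $k$, because $\lambda^k\rho(b')w_k\to\infty$. In both cases $\rho(a^kb')$ neither fixes an end of the axis of $\rho(a^kb)$ nor preserves that axis. So the pair is non-elementary.
\end{proof}

\subsection{Improving a triangulation}

The next argument follows an idea of Allegretti and Bridgeland \cite{AB}, who remove degenerate edges from a triangulation by flips.

Let $F$ be a compact connected oriented surface with finitely many marked points, all on $\partial F$, admitting a triangulation with these points as vertices. Suppose the marked points of $\tilde F$ are labelled, equivariantly, by elements of a set on which $\pi_1(F)$ acts. An arc between marked points is \emph{good} if the ends of a lift have different labels, and \emph{bad} otherwise.

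\begin{lem}\label{flip}
If every boundary edge is good and at least three labels occur, then $F$ has a triangulation all of whose edges are good.
\end{lem}

\begin{proof}
Choose a triangulation with the fewest bad edges, and suppose it has one. As all vertices are on the boundary, each interior edge lies in two distinct triangles. Both good and bad edges occur, so some lifted triangle has exactly two labels $x$ and $y$.

Consider any lifted triangle $\Delta$ with this set of labels, say with labels $x,x,y$. Across its bad edge is a triangle $\Delta'$. The third label of $\Delta'$ must be $y$, since otherwise a flip would make this edge good. Now let $\Delta''$ be adjacent to $\Delta$ along a good edge, and suppose its third vertex has a label $w\notin\{x,y\}$. The three triangles are distinct in $F$, and together form a pentagon. Retriangulating it from the vertex labelled $w$ makes both diagonals good, contrary to minimality.

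So all neighbours of $\Delta$ have label set $\{x,y\}$. Since $\tilde F$ is connected, only two labels occur, a contradiction.
\end{proof}

\subsection{Arcs spun about a curve}

Let $a$ be a simple closed curve with hyperbolic holonomy. Consider an arc in $\tilde S$ with its ends on lifts of $a$. At either end, turn left onto the lift of $a$, and let $\gamma$ be the generator of its stabiliser which translates in that direction. The attracting fixed point of $\rho(\gamma)$ is the \emph{ideal endpoint} of the arc at that end. An arc in $S$ is \emph{nondegenerate} if its lifts have two distinct ideal endpoints.

\begin{prop}\label{arcs}
There are a nonseparating simple closed curve $a$ with hyperbolic holonomy, and disjoint nondegenerate arcs meeting $a$ exactly at their ends, such that:
\begin{enumerate}
\item cutting along $a$ and the arcs leaves hexagons, each bordered three times by arcs, and collars of the components of $\partial S$, each bordered once by an arc;
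\item each side of $a$ carries both ends of some arc.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: a family of curves.} Identify the punctured torus $H$ of lemma \ref{handle} with $\R^2/\Z^2$ minus a small round disc about the origin, so that the hyperbolic curve is $b=\{x=\frac12\}$. Put $a_0=\{y=\frac12\}$. Let $L,R$ be the two points of $\partial H$ on $\{x=0\}$. The vertical segments from $L$ and $R$ to $a_0$, which we call \emph{seams}, arrive on opposite sides of $a_0$. Let $\iota=-\mathrm{id}$. Let $T$ be a Dehn twist about $b$, supported near $b$ and commuting with $\iota$, and put $a_k=T^k(a_0)$. Then $\iota$ preserves the orientation of $H$, preserves each $a_k$, and interchanges the seams.

Based at $L$ along the seam, $a_k$ represents $B^kA$, where $A,B$ is a basis of $\pi_1(H)$ and $B$ is freely homotopic to $b$. Since $\rho(A)$ does not interchange the fixed points of $\rho(B)$, the absolute trace of $\rho(B^kA)$ tends to infinity as $k\to+\infty$ or as $k\to-\infty$. So infinitely many $a_k$ have hyperbolic holonomy. For $k\neq l$, a common fixed point of $\rho(B^kA)$ and $\rho(B^lA)$ would be fixed by $\rho(B)$ and $\rho(A)$. Hence the fixed point sets of these elements are pairwise disjoint.

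\textbf{Step 2: labels independent of $k$.} Choose a lift $\tilde H\subset\tilde S$ and one of its boundary lines. Let $v_j$, $j\in\Z$, be the successive lifts of $L$ and $R$ on that line, with $v_0$ over $L$ as basepoint. Lift $\iota$ to $\tilde\iota:\tilde H\To\tilde H$ with $\tilde\iota(v_j)=v_{j+1}$. Then $\tilde\iota^2$ is a deck transformation $C$ representing $\partial H$.

Up to an inner automorphism, conjugation by $\tilde\iota$ inverts $A$ and $B$. So for a lift of $\rho$ to $SL_2\R$, it preserves the traces of $A$, $B$ and $AB$. These traces determine an irreducible representation up to conjugacy over $\C$. Thus there is $M\in PSL_2\C$ with
\[
 \rho(\tilde\iota\gamma\tilde\iota^{-1})=M\rho(\gamma)M^{-1}\qquad\text{for all }\gamma\in\pi_1(H).
\]
A non-elementary group has trivial centraliser, so
\begin{equation}\label{square}
 M^2=\rho(C)\neq1 .
\end{equation}
(This square root of the commutator appears in an argument of Matelski \cite{Matelski} used in \cite{M1}.)

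Label the lifts of $L$ and $R$ in $\tilde S$ by $\Phi(\gamma v_j)=\rho(\gamma)M^j$. This is well defined by \eqref{square}. For a path $\sigma$ with ends in $\{L,R\}$, lifting to a path from $v$ to $v'$, put $\psi(\sigma)=\Phi(v)^{-1}\Phi(v')$. Call $\sigma$ good if $\psi(\sigma)\neq1$. The two halves of $\partial H$, coherently oriented, both have $\psi=M$. For a loop, $\psi$ is conjugate to its holonomy.

Suppose $a_k$ has hyperbolic holonomy, and let $\xi_k$ be the ideal endpoint reached along the lifted seam from $v_0$. It is a fixed point of $\rho(B^kA)$. By the symmetry $\tilde\iota$, the ideal endpoint reached from $v_j$ is $M^j\xi_k$. Hence that reached from any $v$ is $\Phi(v)\xi_k$. It follows that
\begin{equation}\label{criterion}
 \sigma,\text{ extended along the seams to }a_k,\text{ is nondegenerate}\iff\psi(\sigma)\xi_k\neq\xi_k .
\end{equation}

\textbf{Step 3: good arcs.} Let $S'$ be the closure of $S\setminus H$. We choose some simple loops in $S'$, disjoint except at their basepoints.

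Suppose $g\geq2$. Then $\pi_1(S')$ is generated by nonseparating simple loops, and $\rho(C)\neq1$. So there is a nonseparating simple loop $w$ at $R$ with nontrivial holonomy. Choose $w$, together with $n$ loops at $L$, each cutting off a collar of one component of $\partial S$. If instead $g=1$, then $n\geq3$. In that case cut off two such collars by loops at $L$, and the other $n-2$ by loops at $R$.

Cut $S'$ along the chosen loops and discard the collars. We obtain a connected surface $F$ whose boundary edges are all good. Suppose only two labels $x,y$ occur on a lift of $F$. They then alternate along each lifted boundary component. So consecutive boundary edges of $F$ have mutually inverse values of $\psi$, and all these values are $(x^{-1}y)^{\pm1}$, that is, $M^{\pm1}$. If $g\geq2$, one boundary component of $F$ is a single copy of $w$, so $\psi(w)=\psi(w)^{-1}$. If $g=1$, the two halves of $\partial H$ are separated along $\partial F$ by the two loops at $L$, so their values are mutually inverse. In either case $M^2=1$, contrary to \eqref{square}. Lemma \ref{flip} therefore gives a triangulation of $F$ by good arcs.

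\textbf{Step 4: choice of $k$.} The finitely many elements $\psi(\sigma)\neq1$ given by the edges of this triangulation have finitely many fixed points. By step 1, we can choose $a=a_k$ hyperbolic with $\xi_k$ outside this set. Extend all edges along parallel copies of the seams. They are nondegenerate by \eqref{criterion}. The two halves of $\partial H$ become parallel arcs, since $H$ cut along $a$ and the seams is a disc; keep only one of them. The triangles become the required hexagons. The loops at $L$ and at $R$ give the second assertion.
\end{proof}

\subsection{Straight flat surfaces}\label{sec:straight}

Replacing each pole of a flat surface $X$ by its circle of directions gives a compact surface. A \emph{marking} is an orientation-preserving identification of this surface with $S$. Given a marking, choose a continuous $\rho$-equivariant map $f:\tilde S\To\hyp^2$. A straight segment turns through a bounded angle as it passes a pole. So lifts of straight segments of length at most one have $f$-images of uniformly bounded diameter.

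\begin{defn}
A marked flat surface is \emph{straight} for $\rho$ if there is $K>0$ such that
\[
 d\bigl(f(x),f(y)\bigr)\geq t/K-K
\]
whenever $x,y$ are the ends of a lifted vertical segment of length $t$ containing no singularity.
\end{defn}

This does not depend on $f$. It says that vertical leaves map to uniform quasi-geodesics.

\begin{prop}\label{straight}
There is a nonempty open set of flat surfaces which, suitably marked, are straight for $\rho$.
\end{prop}

\begin{proof}
Take $a$ and the arcs from proposition \ref{arcs}, and collapse each component of $\partial S$ to a point. Let $\G$ be the graph dual to the arcs. It has a trivalent vertex in each hexagon and a univalent vertex at each collapsed boundary component. Its complement is an open annulus with core $a$. By the second assertion of proposition \ref{arcs}, the edges can be given positive lengths for which the two boundary circles of the annulus have equal length. Glue in a Euclidean cylinder with vertical boundary. This gives a marked flat surface $X_0$, with a zero at each trivalent vertex and a pole at each univalent vertex.

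Let $X_\epsilon$ be the image of $X_0$ under the shear $(x,y)\mapsto(x+\epsilon y,y)$. Its vertical leaves cross the cylinder in bounded length, winding a number of times which tends to infinity as $\epsilon\to0$. Choose the sign of $\epsilon$ so that they wind to the left on entering. For fixed $\epsilon\neq0$, the same description holds on all flat surfaces sufficiently near $X_\epsilon$. Indeed the edges of $\G$ persist as non-vertical saddle connections, and the universal cover of their complement is a planar strip between two periodic broken lines, close to the original parallel lines.

For each lifted edge $E$ of $\G$, choose $y(E)\in\hyp^2$ equivariantly. Suppose a lifted leaf crosses the edges $E_i$ in order. Then $E_{i+1}=\gamma^jE'$. Here $\gamma$ is the element defining the corresponding ideal endpoint of the arc dual to $E_i$, the edge $E'$ lies in a finite set depending only on $E_i$, and $j\to+\infty$ uniformly as $\epsilon\to0$. The same holds for $E_{i-1}$ at the other end of the arc. So $y(E_{i-1})$ and $y(E_{i+1})$ approach the two ideal endpoints of this arc, which are distinct.

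There are finitely many arcs. Hence, for small $\epsilon$, the broken geodesic through the points $y(E_i)$ has angles bounded below by a fixed positive number, and has segments as long as we please. By the local-to-global principle for quasi-geodesics, $d(y(E_i),y(E_j))\geq|i-j|$ once $\epsilon$ is small enough. Successive crossings are a bounded vertical distance apart, and $f(E)$ stays a bounded distance from $y(E)$. Thus all surfaces near $X_\epsilon$ are straight.
\end{proof}

Now let $X$ be straight, with no vertical saddle connection. By the Morse lemma, the $f$-image of each lifted prong converges to a point of $\partial\hyp^2$. Two adjacent lifted prongs, at a zero or along a boundary line of $\tilde S$, are followed in opposite directions by nearby regular leaves. The inequality defining straightness passes to the limit, so their endpoints are distinct. This allows us to assign signs.

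\begin{defn}
A zero is \emph{positive} if the endpoints of its three lifted prongs, taken in anticlockwise order of the prongs, are in anticlockwise order on $\partial\hyp^2$. Otherwise it is \emph{negative}.

At a pole, let $\eta$ be the endpoint of a lifted prong, and let $c$ be the deck transformation taking that prong to the next one anticlockwise about the pole. Thus $\rho(c)\eta\neq\eta$. If $\rho(c)$ is hyperbolic, the pole is \emph{positive} or \emph{negative} according as $\eta$ lies to the right or left of the oriented axis. Other poles have no sign.
\end{defn}

Conjugating $\rho$ by a reflection preserves straightness and reverses every sign.

\section{The Construction of Surfaces}\label{sec:construction}

\subsection{Outline}

We treat non-elementary representations in section \ref{sec:nonelementary}. There we apply lemma \ref{rose} to a rose $\Rose(I)$, with $I$ very short, after deleting some edges. The transversal $I$ is supplied by section \ref{sec:gather}. For theorem \ref{main} we must also treat elementary representations, and in section \ref{sec:elementary} we show directly that three corners suffice for them.

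\subsection{Gathering zeros at a pole}\label{sec:gather}

We keep the hypotheses of theorem \ref{upper}. Let $x_0\in P$, $z_0\in Z$ and $N\subset Z\setminus\{z_0\}$. A transversal $I$ at $z_0$ \emph{gathers} $N$ at $x_0$ if there is an embedded tree of saddle connections, with vertex set $N\cup\{x_0\}$, whose open edges miss $I$ and all its cuts.

\begin{prop}\label{gather}
Almost every $X\in\Q$ has the following property. For every choice of $x_0$, $z_0$ and $N$ as above, there are arbitrarily short transversals at $z_0$ which gather $N$ at $x_0$.
\end{prop}

\begin{proof}
There are finitely many choices, specified by the numbering, so fix one. We first find a single flat surface with a gathering transversal.

Take the surface $X_0$ from the proof of proposition \ref{straight}, made from a vertical cylinder and the graph $\G$. The graph is connected, because the core $a$ is nonseparating. The poles are its leaves. So it contains a tree $\T$ whose vertices are one pole and exactly $|N|$ zeros. Renumber the singularities so that these are $x_0$ and $N$. Then $z_0$ is not in $\T$.

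Let $I$ run horizontally from $z_0$ once across the cylinder. The boundary circle which it reaches is not contained in $\T$, since $a$ is essential in the closed surface. After regluing the cylinder with a twist, we may therefore assume that $I$ ends at a point $r$ inside an edge not in $\T$. Now apply a small nonzero shear $(x,y)\mapsto(x+\epsilon y,y)$. The segment $I$ stays horizontal. Each vertical ray from a singularity or from $r$ enters the open cylinder, and meets the interior of $I$ within one circuit, before returning to $\G$. So $I$ is a transversal which gathers $N$ at $x_0$.

Under a small deformation of the surface, with the length of $I$ kept fixed, the segment $I$, its cuts and the edges of $\T$ all vary continuously, and the required disjointness persists. After rescaling, we obtain a nonempty open set $V\subset\Q$ of surfaces with a gathering transversal of some fixed length $D$. If $\Theta_tX\in V$, then $X$ has a gathering transversal of length $De^{-t}$. Now apply proposition \ref{ergodic}.
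\end{proof}

\subsection{The case of a non-elementary representation}\label{sec:nonelementary}

By propositions \ref{straight} and \ref{gather}, there is a marked flat surface $X$ which is straight for $\rho$, has no vertical saddle connection, and has the property in proposition \ref{gather}. Fix such an $X$. Let $m_\pm$ and $n_\pm$ be the numbers of positive and negative zeros and poles. Then $m_++m_-=m$ and $n_++n_-+u=n$.

\begin{prop}\label{count}
If $m_+\geq1$, then
\[
 \nu(\rho)\leq m_-+\max(1,\,n_-+u).
\]
If moreover $u=0$, then $2e(\rho)=m_+-m_-+n_+-n_-$.
\end{prop}

\begin{proof}
Let $z_0$ be a positive zero and $N$ the set of negative zeros. Let $x_0$ be a pole, chosen not to be positive if that is possible. Take transversals $I$ at $z_0$ which gather $N$ at $x_0$, with lengths tending to zero. After passing to a subsequence, they all leave $z_0$ in the same direction, which we picture as pointing right. All limits below are along this sequence. We regard $\Rose(I)$ as a rose in $S$, with its vertex joined to $z_0$ along $I$.

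Fix a lift $\tilde z_0$, and let $\tilde I$ be the lift of $I$ starting there. Let $\xi_1$ and $\xi_2$ be the endpoints in $\partial\hyp^2$ of the downward and upward prongs adjacent to $\tilde I$, and let $\xi_3$ be that of the third prong. The ideal triangle $\xi_1\xi_2\xi_3$ is anticlockwise, since $z_0$ is positive. Fix a point $p$ in its interior. For every $\delta\in\pi_1(S)$, the point $\rho(\delta)p$ lies within a uniformly bounded distance of each point of $f(\delta\tilde I)$.

\textbf{The rose is combed.} Fix $t>0$. Since there is no vertical saddle connection, the initial segments of length $t$ of the prongs are embedded, and disjoint except at their origins. For short $I$, the vertical segments of length $t$ above and below $I$ therefore sweep out a thin embedded rectangle along the first two prongs of $z_0$. Apart from $z_0$, it misses the initial segments of all the other prongs. So the lengths of all cuts, and the heights of all rectangles of section \ref{sec:rectangles}, tend to infinity.

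The midline of a rectangle leaving $\tilde I$ upwards thus follows the upward prong for a length tending to infinity. Its $f$-image is a uniform quasi-geodesic. By the Morse lemma, $\rho(\gamma)p\to\xi_2$ uniformly over the upward petals $\gamma$. Likewise $\rho(\gamma)p\to\xi_1$ over the downward petals. Choose a line through $p$ separating $\xi_1$ from $\xi_2$. For short $I$, this line shows that $\Rose(I)$ is combed at $p$. The end sectors are those at the two ends of $I$.

\textbf{The regions.} We find the limit of each polygon.
\begin{itemize}
\item For a zero $z\neq z_0$, fix a lift. The three vertices of its polygon lie a bounded distance from the $f$-images of the far ends of its cuts. So they converge to the endpoints of its prongs. If $z$ is positive, its region is eventually fillable.

\item The polygon of $z_0$ converges to $(\xi_1,p,\xi_2,\xi_3)$. This is a simple anticlockwise quadrilateral. Its only reflex angle is at $p$, which is an end sector. So this region is eventually fillable.

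\item The polygon of $r$ converges to $(\xi_1,\xi_2,p)$. This triangle is anticlockwise, since $p$ lies to the left of the line from $\xi_1$ to $\xi_2$. So this region too is eventually fillable.

\item For a pole, two successive vertices of the polygon converge to $\eta$ and $\rho(c)\eta$. If the pole is positive, its collar is eventually fillable.
\end{itemize}

\textbf{Removing the negative triangles.} Fix a sufficiently short $I$, and consider its gathering tree. Each open edge of the tree lies in a single rectangle, and joins the singularities on the two vertical sides. So the tree is dual to $|N|$ distinct edges of $\Rose(I)$. Delete these edges. The triangles of $N$ and the collar of $x_0$ merge into one collar, with
\[
 1+3|N|-2|N|=m_-+1
\]
sectors. The other regions are unchanged. In particular the end sectors remain, so the new rose is combed, and all its disc regions are fillable.

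If $x_0$ is not positive, the collars which may fail to be fillable have at most $(m_-+1)+(n_-+u-1)$ sectors. If $x_0$ is positive, then so is every pole, and there are at most $m_-+1$ such sectors. Lemma \ref{rose} gives the inequality.

\textbf{The Euler number.} Suppose $u=0$, and return to the whole rose $\Rose(I)$. Extend the equivariant map on the rose over each disc. Map each collar to the quadrilateral between its edge and the axis. The signed area of this map is $2\pi e(\rho)$. In the limit, each pole and each zero other than $z_0$ contributes $\pi$ times its sign. The regions of $z_0$ and $r$ together contribute the area $\pi$ of $\xi_1\xi_2\xi_3$. This gives the formula.
\end{proof}

\begin{proof}[Proof of theorem \ref{upper}]
Proposition \ref{count} also applies to the conjugate of $\rho$ by a reflection, with all signs reversed.

If all zeros have the same sign, we may assume they are positive. Then $\nu(\rho)\leq n\leq|\chi|$ by \eqref{numerics}. Otherwise we may add the two inequalities:
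\[
 2\nu(\rho)\leq m+\max(1,n_-+u)+\max(1,n_++u).
\]
If $u\geq1$, the right side equals $m+n+u=2|\chi|+u$. If $u=0$, at most one of $n_\pm$ vanishes, so it is at most $2|\chi|+1$. In every case $\nu(\rho)\leq|\chi|+\lfloor u/2\rfloor$.

Now let $u=0$. The formula for $e(\rho)$ holds for $\rho$ or for its reflection, and hence for both. By \eqref{numerics} it reads $m_-+n_-=|\chi|-e(\rho)$. The second bound follows from the first if $e(\rho)=0$, so we may assume $e(\rho)>0$. Then $m_-<|\chi|\leq m$, so $m_+\geq1$. Proposition \ref{count} gives $\nu(\rho)\leq m_-+n_-+1=|\chi|-e(\rho)+1$.
\end{proof}

\subsection{The case of an elementary representation}\label{sec:elementary}

\begin{prop}\label{elementary}
Suppose $\partial S$ is connected, $\rho$ is elementary, and $\rho(\partial S)\neq1$. Then $\nu(\rho)\leq3$.
\end{prop}

\begin{proof}
We use a slit construction, of the kind familiar for translation surfaces. Identify a line $\ell\subset\hyp^2$ with $\R$ by arclength. Take two triangles on opposite sides of $\ell$, with bases $[-1,\Lambda_+]$ and $[-1,\Lambda_-]$, where $\Lambda_\pm>0$, and with right angles at $-1$. Glue them along $[-1,0]$ only. The boundary of the resulting disc consists of three geodesic sides, and a path which runs along $\ell$ from $\Lambda_+$ to $0$ and then back to $\Lambda_-$.

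Suppose this path is divided into segments according to the word
\[
 x_1x_2\cdots x_{2g}\,x_1^{-1}x_2^{-1}\cdots x_{2g}^{-1},
\]
where $x_i^{\pm1}$ has length $s_i>0$, and the turning point $0$ is a division point. Glue the segments in pairs. The gluing isometry is a translation along $\ell$ if the two segments are on opposite banks of the slit, and a half-turn if they are on the same bank. All division points, including the two ends of the path, become a single boundary point. We obtain a structure on $S$ with at most three corners.

A group fixing a point of $\hyp^2$ is abelian, and an abelian representation kills $\partial S$. So there are two cases.

\textbf{Case (i): $\rho$ fixes a point at infinity.} Write $\rho(\gamma)z=e^{h(\gamma)}z+t(\gamma)$. The class $h\in H^1(S;\R)$ is nonzero, because $\rho$ is not abelian. Conjugates of $\rho$ by dilations converge to the representation $\rho_0(\gamma)z=e^{h(\gamma)}z$, which acts by translations along a line. By lemma \ref{open}, it suffices to realise $\rho_0$ by the slit construction.

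Put the turning point between $x_{2g}$ and $x_1^{-1}$. Then all gluings are translations. The loops $x_i$ form a basis of $H_1(S)$, and translate by the distances $s_i$ in a common direction. So the classes realised fill an open cone in $H^1(S;\R)$. Choose a primitive integral class $v$ in this cone with $\omega(v,h)\neq0$, where $\omega$ is the intersection form. It is dual to a simple closed curve, and the Dehn twists about that curve carry $h$ to the classes $h+k\,\omega(v,h)v$, $k\in\Z$. One of these lies in the cone.

\textbf{Case (ii): $\rho$ preserves $\ell$ and reverses it for some loop.} Reversal of $\ell$ defines a nonzero homomorphism $\pi_1(S)\To\Z/2$. This is intersection modulo $2$ with a nonseparating proper arc, which we may take to be $x_1$ after a homeomorphism. Cutting along it gives a surface $S'$ of genus $g-1$ with two boundary components. On $S'$, the representation acts by translations, given by a class $h\in H^1(S';\R)$. The remaining free generator of $\pi_1(S)$ maps to a half-turn, and all half-turns on $\ell$ are conjugate by translations along $\ell$. So $h$ determines $\rho$ up to conjugacy.

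The curve $\partial S$ and the two boundary curves of $S'$ bound a pair of pants. Since $\rho(\partial S)\neq1$, the periods of $h$ on these two curves, which are opposite, are nonzero. Conjugation by a half-turn changes their signs.

Put the turning point between $x_1^{-1}$ and $x_2^{-1}$. Then only $x_1$ is glued by a half-turn. The boundary periods on $S'$ are $\pm s_1$, as one boundary component of $S'$ is a copy of $x_1$. Fix $s_1$, and conjugate $\rho$ if necessary, so that these agree with those of $h$. Let $\mathcal A\subset H^1(S';\R)$ be the affine space of classes with these boundary periods; it has dimension $2g-2$. For $i\geq2$, the gluing of $x_i$ translates by
\[
 t_i=s_1+\sum_{j>i}s_j-\sum_{1<j<i}s_j .
\]
The $t_i$ are coordinates on $H^1(S';\R)$, and $t_i-t_{i+1}=s_i+s_{i+1}$. So the affine map $(s_2,\ldots,s_{2g})\mapsto(t_2,\ldots,t_{2g})$ has rank $2g-2$. Hence the classes realised contain a translate of an open cone in $\mathcal A$.

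Sliding one boundary component of $S'$ around a loop $\gamma$ changes $h$ by $\pm s_1$ times the class of intersection with $\gamma$. These slides extend to homeomorphisms of $S$ fixing $x_1$, and they act on $\mathcal A$ by a full lattice of translations. So they carry $h$ into the cone.
\end{proof}

If $\partial S$ is connected and $g\geq2$, then $|\chi|=2g-1\geq3$ and $u\leq1$. Theorem \ref{upper} and proposition \ref{elementary} therefore give $\nu(\rho)\leq2g-1$ whenever $\rho(\partial S)\neq1$. With Mathews' theorem for $g=1$, this proves the equivalence in theorem \ref{main}.

\section{Necessity of corners}\label{sec:necessity}

We now prove theorem \ref{lower}. The obstruction is that the boundary of an immersed surface has winding numbers of only one sign; compare Calegari's study of immersed surfaces with geodesic boundary \cite{Calegari}. Each corner can correct the sign on an area of at most $\pi$.

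Let $Y$ be a trivalent spine of $S$, so that $Y$ has $2|\chi|$ vertices. Put $k=|\chi|-e$. Reverse the cyclic order of the edges at $k$ of the vertices, and let $S^*$ be the oriented surface obtained by thickening $Y$ with these new orders. The arcs dual to the edges cut $S^*$ into hexagons, one for each vertex.

Consider hyperbolic metrics on $S^*$, with geodesic boundary, in which the representatives of these arcs perpendicular to the boundary all have length less than $\epsilon$. Such metrics exist, by gluing right-angled hexagons. Through $\pi_1(S)=\pi_1(Y)=\pi_1(S^*)$, their holonomies form a nonempty open set $U_\epsilon$ of representations of $\pi_1(S)$. Each $\rho\in U_\epsilon$ is discrete and faithful, and sends every nontrivial element to a hyperbolic isometry. The quotient $W=\hyp^2/\rho(\pi_1(S))$ is $S^*$ with funnels attached.

The oriented boundary of $S$ determines a collection $\Gamma$ of closed geodesics in $W$, which is null-homologous. Since $W$ is connected and noncompact, all compactly supported $2$-chains with a given boundary have the same multiplicity function, almost everywhere. Let $w:W\To\Z$ be the multiplicity function for $\Gamma$. By the definition of the Euler number, $\int_Ww=2\pi e(\rho)$.

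\begin{lem}\label{winding}
If $\epsilon$ is small and $\rho\in U_\epsilon$, then $e(\rho)=e$, and
\[
 \operatorname{Area}\{w<0\}>(k-1)\pi,\qquad\operatorname{Area}\{w>0\}>(2|\chi|-k-1)\pi .
\]
\end{lem}

\begin{proof}
The boundary of $S$ follows reduced edge paths in $Y$. At each vertex it makes three turns, in the original cyclic order. So $\Gamma$ meets each hexagon in three geodesic segments, which join the short sides cyclically. Connect these by segments along the short sides to form a closed curve with at most six sides. The added segments cancel between adjacent hexagons. Hence $w$ vanishes outside $S^*$, and on each hexagon it is the winding number of this closed curve. In particular $w$ is bounded independently of $\epsilon$.

By convexity of distance, each of the three segments stays within $\epsilon$ of a long side. Thus, within the $\epsilon$-neighbourhood of the boundary of the hexagon, the closed curve is homotopic to that boundary. It runs clockwise at the $k$ reversed vertices and anticlockwise at the others. Outside this neighbourhood, $w$ is accordingly $-1$ or $1$. Each hexagon has area $\pi$ and converges to an ideal triangle as $\epsilon\to0$, so the area of the neighbourhood tends to zero. This proves the two inequalities. It also shows that $\int_Ww\to(2|\chi|-2k)\pi=2\pi e$. Since $e(\rho)$ is an integer, it equals $e$ for small $\epsilon$.
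\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Take $\epsilon$ as in lemma \ref{winding}. Suppose $\rho\in U_\epsilon$ is the holonomy of a structure with $j$ corners, possibly with interior cone points whose angles are multiples of $2\pi$. The developing map descends to a map $S\To W$. Its multiplicity function $d$ is everywhere non-negative or everywhere non-positive, according to the orientation.

A boundary component without corners already maps to the corresponding geodesic of $\Gamma$. One with $i\geq1$ corners and holonomy $\rho(c)$ develops to a path with vertices $v_0,\ldots,v_i=\rho(c)v_0$. Using $i-1$ triangles with apex $v_0$, we can homotope it to the segment $v_0v_i$. Using one quadrilateral with two right angles, we can then homotope that segment to the axis. Each of these $i$ polygons has area less than $\pi$. Therefore
\[
 \int_W|d-w|\leq j\pi .
\]
If $d\geq0$, then $|d-w|\geq1$ on $\{w<0\}$, so lemma \ref{winding} gives $j\geq k$. If $d\leq0$, it gives $j\geq2|\chi|-k$ in the same way. In either case $j\geq|\chi|-|e|$.
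\end{proof}

Taking $n=1$ and $e=0$, we obtain non-elementary representations with $\rho(\partial S)\neq1$ and $\nu(\rho)\geq2g-1$. This completes the proof of theorem \ref{main}.

\end{document}
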